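# Blind Beamforming for Multiple Intelligent Reflecting Surfaces: Arbitrary Channels and Optimal Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract**—Blind beamforming configures intelligent reflecting surfaces (IRSs) from received power alone. For $L$ IRSs with $N$ elements each, Xu et al. obtained a signal-to-noise ratio (SNR) boost of $\Theta(N^{2L})$ from about $N^2\log^3N$ measurements per IRS. They assumed rank-one $L$-hop channels, a phase resolution that grows with $L$, and weak shorter paths. For fixed $L$, we remove all three assumptions and reduce the overhead to $O(N)$. A nonadaptive polynomial-time algorithm attains a $1-\epsilon$ fraction of the globally optimal SNR on every bounded channel that admits a boost of order $N^{2L}$, even with binary phase shifts. The overhead is optimal: the best boost guaranteed by $T\le N$ measurements is of order $(NT)^L$. We then ask what it costs to reach a constant fraction of the optimum on *every* channel, given exact power readings. For two IRSs with at least three phase levels, $O(N\log^5N)$ measurements suffice. For three or more IRSs, $\Theta(N^L)$ measurements are necessary and sufficient.

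## I. Introduction

An intelligent reflecting surface (IRS) is an array of passive reflecting elements (REs) with programmable phase shifts. When a signal passes through $L$ IRSs of $N$ REs each, the SNR can grow as $N^{2L}$; see [4] for $L=2$. Such a system has $(N+1)^L$ cascaded channels, and most receivers report only power. Blind beamforming [2], [3] therefore chooses the phase shifts directly from power readings.

The closest work is that of Xu et al. [1], who apply the conditional sample mean (CSM) method of [3] to one IRS after another. For fixed $L$, their Theorem 2 gives a boost of $\Theta(N^{2L})$ from $\Omega(N^2\log^3N)$ samples per IRS under three conditions:

- **D1.** The $L$-hop channels factor as $h_{i_1,\dots,i_L}=\prod_\ell u^{(\ell)}_{i_\ell}$.
- **D2.** The numbers of phase levels satisfy $K_L\ge3$ and $\sum_{\ell<L}1/K_\ell<1/2$.
- **D3.** At every RE of the first $L-1$ IRSs, the shorter paths are dominated, in a specified sense, by the $L$-hop paths.

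The later guarantees known to us concern a single IRS. Methods in that setting include grouped CSM [5], autocorrelation estimation [6], least-squares phase estimation [7] and gradient bandits [8]. The strongest sample bound we know is that of Dinh-Van, Tran and Higgins [9]. They configure one binary IRS near-optimally from $O(N\log(N/\epsilon))$ samples under an incoherence condition.

This paper makes three contributions.

1. **No structural conditions.** Theorem 2 holds for all channels, all $K_\ell\ge2$ and noisy readings. With $O(N)$ measurements it gives a $1-\epsilon$ fraction of the optimal SNR whenever a bounded channel admits a boost of order $N^{2L}$. Condition D1 alone is one such case.
2. **Optimal overhead.** Theorem 3 determines the order of the best boost for every measurement budget. In particular, $\Omega(N)$ measurements are necessary even under D1–D3.
3. **A dichotomy for all channels.** The strongest statement one could hope for is a constant fraction of the optimum on every channel, at near-linear overhead. With exact readings and $K_\ell\ge3$, Theorem 1 proves it for $L=2$. Theorem 4 disproves it for every $L\ge3$.

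Several ingredients come from earlier work. Theorem 1 uses Grothendieck rounding and factorization [10], [11] with multiplicative weights [12]. Theorem 2 combines truncated spectral estimates from phase retrieval [13], [14], low-rank enumeration for dense problems [15], and median-of-means scoring as in [16]. Theorem 3 uses element grouping [17]. Theorem 4 uses the spiked tensor model [18]. Adaptive lower bounds for spiked matrices and for Kronecker queries appear in [19]–[21], but we have not found the bound of Lemma 5 in the literature.

Section II gives the model. Sections III and IV treat two IRSs and $L$ IRSs, respectively. Section V establishes the limits of blind beamforming, and Section VI concludes.

We write $\mu_K$ for the set of $K$th roots of unity. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_F$ the Frobenius norm. The letters $c,C$ denote positive absolute constants that may change from line to line. Asymptotic notation refers to $N\to\infty$ with $L$ and the $K_\ell$ fixed.

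## II. System Model

We use the single-antenna model of [1] and put $n=N+1$. The tensor $H=(h_{i_1,\dots,i_L})$, with $0\le i_\ell\le N$, collects the cascaded channels. An index $i_\ell=0$ means that the path skips IRS $\ell$, so $h_{\mathbf 0}$ is the direct channel. RE $i$ of IRS $\ell$ applies a factor $x_{\ell,i}\in\mu_{K_\ell}$, and $x_{\ell,0}=1$. The effective channel and its gain are

$$g(x)=\sum_{i_1,\dots,i_L}h_{i_1,\dots,i_L}\prod_{\ell=1}^Lx_{\ell,i_\ell},\qquad f(x)=|g(x)|^2. \tag{1}$$

Dividing $x_\ell$ by $x_{\ell,0}$ does not change $f$. We may therefore let $x_\ell$ range over all of $\mathcal X_\ell=\mu_{K_\ell}^n$.

A measurement at $x$ returns $R=|g(x)X+Z|^2$. Here $X$ and $Z\sim\mathcal{CN}(0,\sigma^2)$ are independent and drawn afresh each time. We normalize $\mathbb E|X|^2=1$ and assume $\mathbb E|X|^4\le2$, which covers constant-modulus and Gaussian symbols. Then

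$$\mathbb E[R\mid x]=f(x)+\sigma^2,\qquad \mathbb E[R^2\mid x]\le2\big(f(x)+\sigma^2\big)^2. \tag{2}$$

A measurement is *exact* if $R=f(x)$.

The SNR is proportional to $f(x)$, and the SNR boost is $f(x)/|h_{\mathbf 0}|^2$. For $H\neq0$, define

$$f^\star=\max_xf(x),\qquad S=\|H\|_F^2+\sigma^2,\qquad \beta=\frac{f^\star}{n^LS}. \tag{3}$$

Thus $S$ is the mean received power under uniformly random phases. By Cauchy–Schwarz, $\beta\le1$.

A sequence of systems is *regular* if $S=O(N^L)$ and $|h_{\mathbf 0}|=\Theta(1)$. The first requirement holds whenever the channel coefficients and the noise are bounded. Such boundedness is used implicitly in the proofs of [1]. A regular system has boost $O(N^{2L})$, and $\beta=\Omega(1)$ if this order is attainable.

We will also use the following bound, valid for every $K\ge2$:

$$\max_{x\in\mu_K^n}|u^Tx|\ge\tfrac2\pi\|u\|_1. \tag{4}$$

To prove it, rotate each $u_i$ as close as possible to a common, uniformly random direction. The expected projection on that direction is $\frac K\pi\sin\frac\pi K\,\|u\|_1$.

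## III. Double-IRS Case

In this section measurements are exact, $K_1,K_2\ge3$, and $h_{0,0}\ne0$. Write

$$g=h_{0,0}+p^Tx+q^Ty+x^TAy,\qquad x\in\mu_{K_1}^N,\ y\in\mu_{K_2}^N.$$

### A. Blind Beamforming for a Single IRS

**Lemma 1.** *For any $y\in\mu_{K_2}^N$, $O(N)$ measurements yield a configuration with*

$$|g|\ge\tfrac1{10}\big(|h_{0,0}|+\|p\|_1+\|Ay\|_1\big).$$

*The same holds with the two IRSs exchanged.*

*Proof.* First consider a channel $\xi_0+\xi^Tx$ with $\xi_0\neq0$. As a function of $\omega\in\mu_{K_1}$, the power $|\xi_0+\omega\xi^Tx|^2$ is a trigonometric polynomial of degree one. Three readings determine its coefficient $\bar\xi_0\xi^Tx$.

Taking $x=\mathbf 1$ and then changing one entry at a time determines $\bar\xi_0\xi$. We can then rotate each $\xi_i$ to within $\pi/3$ of $\xi_0$, which gives $|g|\ge\frac12\|(\xi_0,\xi)\|_1$.

Now choose three points $\omega'\in\mu_{K_2}$ at pairwise distance at least $1$. With IRS 2 set to $\omega'y$, we have $(\xi_0,\xi)=v+\omega'v'$, where $v=(h_{0,0},p)$ and $v'=(q^Ty,Ay)$. Since $h_{0,0}\ne0$, at least two of the three choices have $\xi_0\neq0$.

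Let $a$ be the larger $\ell_1$ norm of $v+\omega'v'$ among two such choices. Then $\|v'\|_1\le2a$ and $\|v\|_1\le3a$. Run the above procedure for all three choices, measure the results, and keep the best. ∎

### B. Blind Beamforming for Two IRSs

**Theorem 1.** *Under the assumptions of this section, a randomized polynomial-time algorithm uses $O(N\log^5N)$ measurements and achieves $\mathbb E[f]\ge cf^\star$ for all $p$, $q$ and $A$.*

The proof rests on the following lemma. Let $\mathcal Z=\mu_{K_1}^N\times\mu_{K_2}^N$.

**Lemma 2.** *Let $B$ be a Hermitian matrix of size $m=2N$, and put $\nu=\max_{\|v\|_\infty\le1}\|Bv\|_1$. Using $O(\log^5m)$ products $Bz$ with $z\in\mathcal Z$, a randomized polynomial-time algorithm lists $O(\log^2m)$ points of $\mathcal Z$ such that*

$$\mathbb E\max_{z\text{ listed}}\|Bz\|_1\ge c\nu.$$

*Proof.* See Appendix A. ∎

*Proof of Theorem 1.* The power at $(\omega_1x,\omega_2y)$ is a trigonometric polynomial of degree one in each of $\omega_1,\omega_2$. Its $\omega_1\omega_2$ coefficient is $\bar h_{0,0}x^TAy$, and nine readings determine it. Hence $O(N)$ readings give $\bar h_{0,0}Ay$ or $\bar h_{0,0}A^Tx$.

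The common factor $\bar h_{0,0}$ does not affect the guarantee of Lemma 2. We can therefore apply that lemma to

$$B=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$$

at a cost of $O(N)$ readings per product. Note that $\nu\ge\max_{x,y}|x^TAy|$.

For each listed $z=(z_1,z_2)$, apply Lemma 1 with $y=z_2$, and its exchanged version with $x=\bar z_1$. Keep the best configuration found. Since $\|Bz\|_1=\|Az_2\|_1+\|A^T\bar z_1\|_1$,

$$\mathbb E|g|\ge\tfrac1{20}\big(|h_{0,0}|+\|p\|_1+\|q\|_1+c\nu\big)\ge c\sqrt{f^\star}.$$

Jensen's inequality finishes the proof. ∎

### C. Comments on Theorem 1

The double-IRS theorem of [1] requires $A$ to have rank one and to dominate $p$. Theorem 1 places no condition on $A$, $p$ or $q$. It also covers rich scattering between the surfaces, where the optimum itself is far below $N^4$.

The price is exact measurement and at least three phase levels. The next section needs neither.

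## IV. General $L$-IRS Case

Sequential CSM commits to one IRS before examining the next. We instead randomize all IRSs at once, build a short codebook for each, and choose among the codewords jointly.

Set $(\mathbb F_\ell,c_\ell)=(\mathbb R,\frac12)$ if $K_\ell=2$, and $(\mathbb F_\ell,c_\ell)=(\mathbb C,1)$ otherwise. Define

$$\kappa(x,z)=\prod_{\ell=1}^L\Big[1+c_\ell\big(|z_\ell^*x_\ell|^2-n\big)\Big].$$

Given $\epsilon\in(0,\frac12]$, put $\zeta=(\epsilon/(40L))^2$ and $r=\min\{n,\lceil1/\zeta\rceil\}$. The parameters $T_0,T_1,T_2,\theta$ and the block size below are fixed in Appendix C. They do not depend on $H$ or $\sigma$.

**Algorithm 1 (Blind beamforming for $L$ IRSs).**

1. Measure $R$ at independent uniform configurations $z$, in three batches of sizes $T_0,T_1,T_2$.
2. Let $\hat S$ be the mean reading in the first batch, and put $\tau=\theta\hat S$.
3. From the second batch, form for each $\ell$
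$$\hat G_\ell=\frac{c_\ell}{T_1}\sum\min\{R,\tau\}\,(z_\ell z_\ell^*-I).$$
Let $V_\ell\in\mathbb F_\ell^{n\times r}$ hold orthonormal eigenvectors for its $r$ largest eigenvalues.
4. Take a $\sqrt\zeta$-net of the unit sphere of $\mathbb F_\ell^r$, of size at most $(3/\sqrt\zeta)^{2r}$. For each net point $a$, find by entrywise rounding a maximizer $x(a)$ of $\operatorname{Re}(a^*V_\ell^*x)$ over $\mathcal X_\ell$. These vectors form $\mathcal C_\ell$. Put $\mathcal C=\prod_\ell\mathcal C_\ell$.
5. Split the third batch into equal blocks. For $x\in\mathcal C$, let $\hat f(x)$ be the median of the block averages of $R\,\kappa(x,z)$. Output a maximizer $\hat x$ of $\hat f$ over $\mathcal C$.

**Theorem 2.** *For all $L,N\ge1$, all $K_\ell\ge2$, and all $H$ and $\sigma$, Algorithm 1 uses at most $C^L\epsilon^{-8}N$ nonadaptive measurements and achieves*

$$\mathbb E[f(\hat x)]\ \ge\ f^\star-\epsilon\,n^LS\ =\ \Big(1-\frac\epsilon\beta\Big)f^\star. \tag{5}$$

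To state the key lemmas, let $G_\ell$ be the Hermitian matrix over $\mathbb F_\ell$ defined by

$$d^*G_\ell d=\sum_{(i_k)_{k\ne\ell}}\Big|\sum_{i_\ell}h_{i_1,\dots,i_L}d_{i_\ell}\Big|^2,\qquad d\in\mathbb F_\ell^n.$$

Then $G_\ell\succeq0$ and $\operatorname{tr}G_\ell\le S$. Let $G_\ell^\circ$ be $G_\ell$ with its diagonal set to zero.

**Lemma 3.** *Suppose that $r=n$, or that $\|\hat G_\ell-G_\ell^\circ\|\le\zeta S$ for all $\ell$. Then $\max_{\mathcal C}f\ge f^\star-\epsilon n^LS/4$.*

*Proof.* See Appendix B. ∎

**Lemma 4.** *The parameters can be chosen with $T_0+T_1+T_2\le C^L\epsilon^{-8}N$ so that, with probability at least $1-\epsilon/2$, the hypothesis of Lemma 3 holds and*

$$|\hat f(x)-f(x)-\sigma^2|\le\epsilon n^LS/8\quad\text{for all }x\in\mathcal C.$$

*Proof.* See Appendix C. ∎

*Proof of Theorem 2.* On the event of Lemma 4,

$$f(\hat x)\ge\max_{\mathcal C}f-\epsilon n^LS/4\ge f^\star-\epsilon n^LS/2.$$

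Off that event, the loss is at most $f^\star\le n^LS$. Taking expectations gives (5). ∎

**Corollary 1.** *Consider regular systems with any $K_\ell\ge2$.*

*(a) If a boost of order $N^{2L}$ is attainable, then for every fixed $\epsilon'\in(0,\frac12]$, $O(N)$ measurements give an expected SNR of at least $1-\epsilon'$ times the global optimum.*

*(b) Under D1 alone, with $\delta_\ell=\frac1N\sum_i|u_i^{(\ell)}|$, we have*

$$f^\star\ge(2N/\pi)^{2L}\prod_\ell\delta_\ell^2.$$

*In particular, (a) applies when all $\delta_\ell=\Theta(1)$.*

*Proof.* For (a), let $\beta_0>0$ be a lower bound on $\beta$ and take $\epsilon=\epsilon'\beta_0$.

For (b), choose the entries $x_{\ell,1},\dots,x_{\ell,N}$ by applying (4) to $u^{(\ell)}$. Average $g$ over independent uniform $x_{1,0},\dots,x_{L,0}$. Every path that skips an IRS cancels, leaving $\prod_\ell\sum_{i\ge1}u_i^{(\ell)}x_{\ell,i}$. Some choice of the $x_{\ell,0}$ makes $|g|$ at least the modulus of this average. ∎

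**Remark 1 (Earlier counterexamples).** Examples 1–3 of [1] each drop one condition, and sequential CSM then reaches only power $O(N^2)$. In all three, the channels are bounded and $f^\star=\Theta(N^4)$. Algorithm 1 is therefore near-optimal on each.

**Remark 2 (Overhead cost).** The result of [1] is stated for $L=o(N)$. Our constant is exponential in $L$, so the improvement is claimed for fixed $L$. For $L=1$ and fixed accuracy, Theorem 2 needs no factor $\log N$, although [9] depends much more mildly on the accuracy.

**Remark 3 (Computational complexity).** For fixed $L$ and $\epsilon$, the algorithm takes $O(N^3)$ operations, because $|\mathcal C|$ is bounded independently of $N$. That bound is exponential in $L^3\epsilon^{-2}\log(L/\epsilon)$. We have not optimized the constants, and we report no experiments.

## V. Limits of Blind Beamforming

### A. SNR Boost versus Overhead

**Theorem 3.** *Fix $L$.*

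*(a) For every fixed $\beta_0>0$ and every $T\ge1$, there is an algorithm using at most $T$ measurements that achieves*

$$\mathbb E[f]=\Omega\big((\min\{T,n\}/n)^L\big)\,f^\star$$

*on all systems with $\beta\ge\beta_0$.*

*(b) Let $1\le T<N$. For every algorithm that uses $T$ adaptive exact measurements, there is a regular system on which $\mathbb E[f]=O((NT)^L)$. This system satisfies D1 with all $\delta_\ell\ge\frac12$, and all its shorter reflected paths vanish.*

The system in (b) has $f^\star=\Theta(N^{2L})$ and satisfies the inequality in D3 trivially. The two bounds therefore match, and a boost of order $N^{2L}$ requires $T=\Omega(N)$.

*Proof of (a).* Put $\epsilon=24^{-L}\beta_0/2$ and $m=\min\{n,\lfloor T\epsilon^8/C^L\rfloor\}$, with $C$ as in Theorem 2. If $m\le1$, a uniform configuration suffices, since its mean gain is $\|H\|_F^2\ge f^\star/n^L$.

Otherwise, split the $n$ indices of each IRS into $m$ nonempty groups of size at most $2n/m$. Draw independent uniform offsets $s_{\ell,i}\in\mu_{K_\ell}$. Restrict to configurations $x_{\ell,i}=s_{\ell,i}w$, with one variable $w\in\mu_{K_\ell}$ per group. This is a system of the form (1) with $m$ in place of $n$. Its parameter $S'$ satisfies $\mathbb ES'=S$.

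We bound its optimum from below. Let $x^\star$ be optimal for the original system. In a group of size $b$, put $\Sigma=\sum_is_{\ell,i}\bar x^\star_{\ell,i}$. Choose $w$ to maximize $\operatorname{Re}(w\Sigma)$, breaking ties uniformly.

Since $\mathbb E|\Sigma|^2=b$ and $\mathbb E|\Sigma|^4\le3b^2$, Hölder's inequality gives $\mathbb E|\Sigma|\ge\sqrt{b/3}$. Also $\operatorname{Re}(w\Sigma)\ge|\Sigma|/2$, because $\Sigma$ is real when $K_\ell=2$. By permutation and conjugation symmetry, $\mathbb E[s_{\ell,i}w]=\rho'x^\star_{\ell,i}$ with

$$\rho'\ge(12b)^{-1/2}\ge\rho:=\sqrt{m/(24n)}.$$

With probability $1-\rho/\rho'$, replace $w$ by an independent uniform root. Then $\mathbb Ex_\ell=\rho x_\ell^\star$. Independence across IRSs gives $\mathbb Eg(x)=\rho^Lg(x^\star)$, so the restricted optimum has mean at least $\rho^{2L}f^\star$.

Applying Theorem 2 to the restricted system yields

$$\mathbb E[f]\ge(m/n)^L\big(24^{-L}f^\star-\epsilon n^LS\big)\ge\tfrac12\big(m/(24n)\big)^Lf^\star.\qquad∎$$

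*Proof of (b).* Take $h_{\mathbf 0}=1$ and independent $u^{(\ell)}\sim\mathcal{CN}(0,I_N)$. Set the shorter reflected paths to zero. At each measurement, reveal all $L$ sums $\sum_{i\ge1}u_i^{(\ell)}x_{\ell,i}$. Count the output as one further query.

For each $\ell$, orthonormalize the queries as they arrive. Replace any dependent query by a new direction. By Gaussian rotation invariance, the $L(T+1)$ revealed coordinates are independent $\mathcal{CN}(0,1)$ variables.

At the output, the squared modulus of the $\ell$th sum is at most $N$ times the sum of the squared moduli of its $T+1$ coordinates. Hence

$$\mathbb E[f]\le2+2N^L(T+1)^L.$$

With probability tending to one, $\delta_\ell\ge\frac12$ and $\|u^{(\ell)}\|^2\le2N$ for all $\ell$. Conditioning on this event produces the required system. ∎

### B. All Channels with Three or More IRSs

Theorem 2 is informative only when $\beta>\epsilon$. The next theorem shows that, for $L\ge3$, no low-overhead algorithm can avoid some restriction of this kind.

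**Theorem 4.** *Fix $L\ge3$, any $K_\ell\ge2$, and $\alpha\in(0,1)$. The number of adaptive exact measurements needed to guarantee $\mathbb E[f]>\alpha f^\star$ for every $H\neq0$ is $\Theta(N^L)$. The lower bound holds even if each measurement reveals the complex number $g(x)$.*

For the lower bound, take

$$H=\eta\sqrt n\,U+W,\qquad U=u_1\otimes\dots\otimes u_L. \tag{6}$$

Here $\eta\ge1$ is a constant, $u_\ell\sim\mathcal N(0,I_n/n)$, and $W$ has $\mathcal N(0,1)$ entries. All of these are independent.

**Lemma 5.** *Let $L\ge3$ and fix $0<s\le1/(16\eta^2)$. Choose real orthonormal tensors $q_1,\dots,q_m$ adaptively, observing $\langle q_t,H\rangle$ after each choice. Let $P$ be the orthogonal projection onto their span. Then*

$$\mathbb P\{\|PU\|^2>s\}\le C_L\Big(\eta^6s+s^{-1}\sqrt{m/n^L}\Big)+o(1),$$

*where $C_L$ depends only on $L$, and the $o(1)$ term is uniform over strategies.*

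*Proof.* See Appendix D. ∎

*Proof of Theorem 4.* **Lower bound.** Write $W(x)$ for the multilinear form (1) of $W$. By a union bound over the $2^{nL}$ sign configurations, with probability $1-o(1)$ all of them satisfy $|W(x)|\le2\sqrt L\,n^{(L+1)/2}$.

Splitting each $x_\ell$ into real and imaginary parts and using convexity then gives

$$|W(x)|\le b_0n^{(L+1)/2}\quad\text{for all configurations},\qquad b_0=2^{L+1}\sqrt L.$$

Also $\|u_\ell\|_1\ge\frac34\sqrt n$ for all $\ell$ with probability $1-o(1)$. By (4),

$$\sqrt{f^\star}\ge(3^{-L}\eta-b_0)\,n^{(L+1)/2}.$$

Each value $g(x)$ consists of two real linear queries to $H$. Append the two queries that correspond to the output $\hat x$, and orthonormalize, padding if necessary. This gives $m=2T+2$ queries, and

$$|g(\hat x)|\le(\eta\|PU\|+b_0)\,n^{(L+1)/2}.$$

Choose $\eta$ so large that $2b_0\le\sqrt{\alpha/2}\,(3^{-L}\eta-b_0)$. Next choose $s\le1/(16\eta^2)$ so small that $\eta\sqrt s\le b_0$ and $C_L\eta^6s\le\alpha/8$.

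If $T/n^L$ is below a sufficiently small constant and $n$ is large, Lemma 5 gives $f(\hat x)\le\alpha f^\star/2$ with probability at least $1-\alpha/2$. Hence $\mathbb E[f(\hat x)/f^\star]\le\alpha$, and the same inequality holds for some fixed $H$.

**Upper bound.** For tensors $H,H'$, consider the set of configurations where $\Delta=f_H-f_{H'}$ is nonzero. The Fourier characters in $\Delta$ each involve at most $2L$ coordinates.

If $\Delta\not\equiv0$, choose among these characters one with maximal support. However the other coordinates are fixed, $\Delta$ remains a nonzero function of the coordinates in that support. The set therefore has density at least $(\max_\ell K_\ell)^{-2L}$.

For fixed $x$, $\Delta(x)$ is a quadratic polynomial in the $d=4n^L$ real parameters of $(H,H')$. Any $t$ such polynomials have at most $\binom{2t+d}{d}$ zero patterns [22]. The sets above thus form a family of VC dimension $O(n^L)$.

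By the $\varepsilon$-net theorem [23], some fixed collection of $O(n^L)$ configurations meets every nonempty set in the family. Their readings determine $f$, and exhaustive search finds its maximum. ∎

## VI. Conclusion

For a fixed number of IRSs, none of D1–D3 is needed for blind beamforming. Whenever a regular system admits a boost of order $N^{2L}$, $O(N)$ noisy readings nearly attain its optimal SNR, and this order of overhead is necessary. On all channels, with exact readings, a constant fraction of the optimum costs $O(N\log^5N)$ measurements for two non-binary IRSs and $\Theta(N^L)$ for three or more.

We have not determined the best dependence on $L$ and $\epsilon$ in Theorem 2. We also leave open the optimal logarithmic factor in Theorem 1, and its extension to binary phase shifts or noisy readings.

## Appendix A: Proof of Lemma 2

Assume $B\ne0$. We first allow exact products with arbitrary vectors, and remove this assumption at the end.

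Let $k$ be the least power of two with $k\ge\log_2m$. For a positive probability vector $w$, put

$$D=\operatorname{diag}(w),\quad M=D^{-1/2}BD^{-1/2},\quad\Psi=\operatorname{tr}M^{2k},\quad\rho_i=(M^{2k})_{ii}/\Psi.$$

With $\|v\|_w^2=\sum_iw_i|v_i|^2$, we have

$$|v'^*Bv|\le\|M\|\,\|v'\|_w\|v\|_w. \tag{7}$$

Hence $\|M\|\ge\nu$ and $\Psi\ge\nu^{2k}$. For uniform $w$, we have $\|M\|=m\|B\|\le m\nu$, so $\Psi\le m(m\nu)^{2k}$.

Start from uniform $w$ and run $t_0=\lceil800(2k+1)\ln m\rceil+1$ rounds of the following steps.

1. Estimate each $(M^{2k})_{ii}$ by averaging $|(M^k\gamma)_i|^2$ over $C\log m$ independent $\gamma\sim\mathcal{CN}(0,I)$. Let $\hat\Psi$ be the sum of these estimates, and let $\hat\rho_i$ be the estimates divided by $\hat\Psi$. Put $J=\{i:\hat\rho_i\ge6w_i\}$.
2. With a fresh $\gamma$, compute $D^{-1/2}M^k\gamma/\hat\Psi^{1/2}$. Clip each entry to modulus $70$ and divide by $140$. List a random $z\in\mathcal Z$ having this vector as its mean. This is possible because $\operatorname{conv}\mu_K$ contains the disc of radius $\frac12$ when $K\ge3$.
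3. Multiply $w_i$ by $2^{1/(2k)}$ for $i\in J$, and renormalize.

Each estimate in step 1 equals the true value times an average of unit exponential variables. With probability at least $\frac12$, all estimates in all rounds are therefore accurate within 10%. Condition on any such outcome. Then $\rho_i\ge4w_i$ on $J$, and $\rho_i\le8w_i$ off $J$.

**Some round has $\rho(J):=\sum_{i\in J}\rho_i\le1/200$.** Step 3 replaces $M$ by $aEME$. Here $E$ is diagonal, with entries $2^{-1/(4k)}$ on $J$ and $1$ elsewhere, and $a\le1+w(J)/(2k)$.

For Hermitian $F,M$, we have $\operatorname{tr}(FM)^{2k}\le\operatorname{tr}(F^{2k}M^{2k})$ [24, Sec. IX.3]. Taking $F=E^2$ gives

$$\Psi_{\rm new}\le e^{w(J)}\big(1-\rho(J)/2\big)\Psi\le e^{-\rho(J)/4}\Psi.$$

The logarithm of $\Psi$ can fall by at most $(2k+1)\ln m$ in total. This proves the claim.

**That round lists a good point.** Put

$$v=D^{-1/2}M^k\gamma/\Psi^{1/2},\qquad v'=D^{-1/2}\operatorname{sgn}(M)M^k\gamma/\Psi^{1/2}.$$

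Both vectors have Gaussian entries of variance $\rho_i/w_i$, so $\mathbb E\|v\|_w^2=\mathbb E\|v'\|_w^2=1$. By the power mean inequality,

$$\mathbb E[v'^*Bv]=\frac{\operatorname{tr}|M|^{2k+1}}{\Psi}\ge(\Psi/m)^{1/(2k)}\ge\frac{\|M\|}{\sqrt2}.$$

Let $\tilde v,\tilde v'$ be these vectors clipped at the level $\tau'=70(\hat\Psi/\Psi)^{1/2}\in[60,80]$. Given $\gamma$, the listed point has mean $\tilde v/(2\tau')$. Moreover,

$$\mathbb E\|v-\tilde v\|_w^2\le\rho(J)+\sum_{i\notin J}\frac{w_i\,\mathbb E|v_i|^4}{60^2}\le\frac1{200}+\frac{16}{3600}<\frac1{100},$$

and likewise for $v'$. By (7),

$$\operatorname{Re}\mathbb E[\tilde v'^*B\tilde v]\ge\big(2^{-1/2}-0.2\big)\|M\|\ge\nu/2.$$

Since $\|\tilde v'\|_\infty\le80$, Jensen's inequality gives $\mathbb E\|Bz\|_1\ge\nu/160^2$.

**Products restricted to $\mathcal Z$.** If $|a|\le b$ and $K\ge3$, some $\omega\in\mu_K$ satisfies $|a-b\omega/2|\le\frac{\sqrt3}2b$. Iterating, any vector $v$ is a linear combination of $j$ points of $\mathcal Z$, up to a sup-norm error of $(\sqrt3/2)^j\|v\|_\infty$.

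Throughout the algorithm, $w_i\ge m^{-1}2^{-t_0/(2k)}=m^{-O(1)}$ and $\|B\|\le\|M\|$. For any constant $b$, a suitable $j=O(\log m)$ therefore computes $Mv$ within $m^{-b}\|M\|\|v\|$. It then computes $M^k\gamma$ within $2km^{-b}\Psi^{1/2}\|\gamma\|$.

Take $b$ large. Outside an event of arbitrarily small probability, these errors change $\hat\Psi$ by less than 1% and each $\hat\rho_i$ by less than $(w_i+\hat\rho_i)/100$. They change the mean of $z$ by less than $10^{-6}$ in sup norm, since clipping is 1-Lipschitz. The preceding bounds absorb these changes, with $\nu/160^2$ replaced by half its value.

The total number of products is $O(t_0\cdot\log m\cdot k\cdot j)=O(\log^5m)$. ∎

## Appendix B: Proof of Lemma 3

Fix $\ell$ and drop it from the notation. Let $x\in\mathcal X$. For a unit vector $a\in\mathbb F^r$, let $a'$ be a nearest net point. Every configuration has norm $\sqrt n$, so

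$$\operatorname{Re}a^*V^*x\le\operatorname{Re}a'^*V^*x(a')+\sqrt{\zeta n}\le\operatorname{Re}a^*V^*x(a')+2\sqrt{\zeta n}.$$

By the separating hyperplane theorem, there is $x'\in\operatorname{conv}\mathcal C_\ell$ such that $d=x-x'$ satisfies $\|V^*d\|^2\le4\zeta n$. Also $\|d\|_\infty\le2$.

We claim that

$$d^*Gd\le24\zeta nS. \tag{8}$$

If $r=n$, then $V$ is unitary and (8) is immediate.

Otherwise $n>r\ge1/\zeta$. Since $G^\circ\preceq G$ and $\operatorname{tr}G\le S$, Weyl's inequality gives $\lambda_1(\hat G)\le2S$ and $\lambda_{r+1}(\hat G)\le2\zeta S$. Therefore

$$d^*Gd\le d^*\hat Gd+\zeta S\|d\|^2+\sum_iG_{ii}|d_i|^2\le(8+8+4)\zeta nS+4S,$$

which proves (8).

Now start from an optimal $x^\star$ and replace its blocks one at a time by the corresponding $x'_\ell$. By Cauchy–Schwarz and (8), each replacement changes $g$ by at most

$$\big(n^{L-1}d^*G_\ell d\big)^{1/2}\le(24\zeta n^LS)^{1/2}.$$

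The function $|g|$ is convex in each block. Its maximum over $\prod_\ell\operatorname{conv}\mathcal C_\ell$ is thus attained on $\mathcal C$. Using $f^\star\le n^LS$, we conclude that

$$\max_{\mathcal C}f\ge f^\star-2L\sqrt{24\zeta}\,n^LS\ge f^\star-\epsilon n^LS/4.\qquad∎$$

## Appendix C: Proof of Lemma 4

**Two identities.** Let $z_\ell$ be uniform on $\mathcal X_\ell$, and let $Q$ be Hermitian over $\mathbb F_\ell$. Expanding entrywise gives

$$c_\ell\,\mathbb E\big[(z_\ell^*Qz_\ell)(z_\ell z_\ell^*-I)\big]=Q-\operatorname{diag}Q. \tag{9}$$

Indeed, for $K_\ell\ge3$ only $Q_{ik}$ contributes to the off-diagonal entry $(i,k)$. For $K_\ell=2$, both $Q_{ik}$ and $Q_{ki}=Q_{ik}$ contribute.

Since $\mathbb E[R\mid z_\ell]=z_\ell^*G_\ell z_\ell+\sigma^2$, it follows that

$$c_\ell\,\mathbb E[R(z_\ell z_\ell^*-I)]=G_\ell^\circ.$$

Equation (9) also gives, for $x_\ell\in\mathcal X_\ell$,

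$$\mathbb E\big[(z_\ell^*Qz_\ell)\big(1+c_\ell(|z_\ell^*x_\ell|^2-n)\big)\big]=x_\ell^*Qx_\ell.$$

The function $f$ is such a quadratic form in each block. Applying the last identity block by block yields

$$\mathbb E[R\,\kappa(x,z)]=f(x)+\sigma^2.$$

**Moments.** Khintchine's inequality states that $\|v^*z_\ell\|_{L^p}\le C\sqrt p\,\|v\|$ for $p\ge2$. Iterating it with Minkowski's inequality gives $\|g(z)\|_{L^8}\le C^L\|H\|_F$. Hence

$$\|f(z)+\sigma^2\|_{L^4}\le C^LS,\qquad\|\kappa(x,z)\|_{L^4}\le(Cn)^L.$$

By (2) and Cauchy–Schwarz, every function $\phi$ of $z$ satisfies

$$\mathbb E[R^2|\phi|]\le C^LS^2\|\phi\|_{L^2}. \tag{10}$$

**First batch.** Take $T_0=C^L/\epsilon$, rounding all sample sizes up. By (10) and Chebyshev's inequality, $S/2\le\hat S\le2S$ except with probability $\epsilon/8$. Condition on such a value of $\hat S$.

**Second batch.** Nothing is required if $r=n$, so assume $n>1/\zeta$. We have $0\le R-\min\{R,\tau\}\le R^2/\tau$. Apply (10) with $\phi=|v^*z_\ell|^2-1$ for unit vectors $v$. This gives

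$$\|\mathbb E\hat G_\ell-G_\ell^\circ\|\le C^LS^2/\tau,$$

which is at most $\zeta S/2$ for a suitable $\theta=C^L/\zeta$.

For a unit vector $v$, the variable $\min\{R,\tau\}(|v^*z_\ell|^2-1)$ has sub-exponential norm at most $C\tau$. Apply Bernstein's inequality on a $\frac14$-net of the sphere of size at most $9^{2n}$ [25, Secs. 2.8 and 4.4]. We obtain

$$\mathbb P\big\{\|\hat G_\ell-\mathbb E\hat G_\ell\|>\zeta S/2\big\}\le2\cdot9^{2n}\exp(-cT_1\zeta^2/\theta^2).$$

With $T_1=C^L\zeta^{-4}n$, the sum of these probabilities over $\ell$ is at most $\epsilon/8$.

**Third batch.** The codebook is independent of this batch. By (10), $R\,\kappa(x,z)$ has variance at most $C^Ln^{2L}S^2$. A block of size $C^L\epsilon^{-2}$ is therefore accurate within $\epsilon n^LS/8$ with probability at least $\frac34$.

By Hoeffding's inequality, the median of $j$ blocks fails with probability at most $e^{-j/8}$. We have $\ln|\mathcal C|\le2Lr\ln(3/\sqrt\zeta)$, so we take

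$$j=\big\lceil8\ln(8/\epsilon)+16Lr\ln(3/\sqrt\zeta)\big\rceil.$$

The total failure probability over $\mathcal C$ is then at most $\epsilon/8$, and $T_2\le C^L\epsilon^{-5}$.

Summing the three sample sizes and the three failure probabilities proves the lemma. ∎

## Appendix D: Proof of Lemma 5

The argument shows that, for $L\ge3$, the answers carry only order $s^2n$ information about each individual factor $u_\ell$ before $\|PU\|^2$ exceeds $s$. This is too little to push it past $s$.

Fix the strategy's internal randomness, and put $\lambda=\eta\sqrt n$. By rotation invariance, the answers are $y_t=\lambda\langle q_t,U\rangle+z_t$, where the $z_t$ are independent standard normals, independent of $U$. Let $P_t$ project onto the span of the first $t$ queries.

**Step 1: Censoring.** Replace the answers by

$$y_t=a_t+z_t,\qquad a_t=\lambda\langle q_t,U\rangle\,\mathbf 1\{\|P_tU\|^2\le s\}.$$

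The two experiments agree until the first query with $\|P_tU\|^2>s$ has been chosen. The probability to be bounded is therefore unchanged.

Let $\mathbb P$ be the law of $(u_1,\dots,u_L,y)$ in the censored experiment. Let $\mathbb Q$ be the law under which $y$ is standard normal and independent of the $u_\ell$. Put $p=\lceil\lambda^2s\rceil$, so that $\sum_ta_t^2\le p$. The likelihood ratio

$$\Lambda=\frac{d\mathbb P}{d\mathbb Q}=\exp\sum_t\big(a_ty_t-a_t^2/2\big)$$

satisfies $\mathbb E_{\mathbb Q}\Lambda^2\le e^p$. This holds because $\exp\sum_t(2a_ty_t-2a_t^2)$ has $\mathbb Q$-mean one.

**Step 2: Information about one factor.** Suppose that $Y=a+z$, with $a$ bounded and independent of the standard normal $z$. The density of $Y$ relative to $\mathcal N(0,1)$ has logarithmic derivative $\mathbb E[a\mid Y]$. The Gaussian logarithmic Sobolev inequality [26] thus gives

$$D\big(\mathrm{law}(Y)\,\|\,\mathcal N(0,1)\big)\le\tfrac12\,\mathbb E\big(\mathbb E[a\mid Y]\big)^2.$$

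Apply this conditionally on $(u_1,y_1,\dots,y_{t-1})$, and sum over $t$ by the chain rule. With $b_t=\mathbb E_{\mathbb P}[a_t\mid y,u_1]$, conditional Jensen gives

$$I(u_1;y)\le\mathbb E\,D(\mathbb P_{y|u_1}\|\mathbb Q_y)\le\tfrac12\,\mathbb E_{\mathbb P}\|b\|^2. \tag{11}$$

Let $e=b/\|b\|$, with $e=0$ if $b=0$. Define

$$Q_j=\sum_{t\le j}e_tq_t,\qquad\Gamma=\max_{j\le m}\langle Q_j,U\rangle^2.$$

Each $Q_j$ is a function of $(y,u_1)$, and $\|Q_j\|_F\le1$. We have $\|b\|=\mathbb E_{\mathbb P}[\langle e,a\rangle\mid y,u_1]$. Censoring retains an initial segment of the queries, so $\langle e,a\rangle^2\le\lambda^2\Gamma$. Hence

$$\mathbb E_{\mathbb P}\|b\|^2\le\lambda^2\,\mathbb E_{\mathbb P}\Gamma.$$

Under $\mathbb Q$, the vectors $u_2,\dots,u_L$ are independent of $(y,u_1)$. Given $(y,u_1)$, the variable $\langle Q_j,U\rangle$ is a Gaussian polynomial of degree $L-1$. Its second moment is at most $\|u_1\|^2n^{-(L-1)}$.

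A Gaussian polynomial $F$ of degree $k$ satisfies $\|F\|_{L^q}\le(q-1)^{k/2}\|F\|_{L^2}$ for $q\ge2$ [27, Ch. 5]. Also, for large $n$, the $L^{2p}$ norm of $\|u_1\|^2$ is at most $1+4p/n\le2$. Taking $q=4p$ gives

$$\|\Gamma\|_{L^{2p}(\mathbb Q)}\le2m^{1/(2p)}(4p/n)^{L-1}.$$

By Jensen and Cauchy–Schwarz,

$$\mathbb E_{\mathbb P}\Gamma\le\big(\mathbb E_{\mathbb Q}\Lambda^2\cdot\mathbb E_{\mathbb Q}\Gamma^{2p}\big)^{1/(2p)}\le2\sqrt{\mathrm e}\;m^{1/(2p)}(4p/n)^{L-1}.$$

Here $m^{1/(2p)}\to1$ because $m\le n^L$, and $4p/n\to4\eta^2s<1$. Since $L-1\ge2$, inequality (11) gives, for large $n$,

$$I(u_\ell;y)\le32\,\eta^6s^2n. \tag{12}$$

We proved this for $\ell=1$, and the same argument applies to every $\ell$.

**Step 3: From the factors to the tensor.** Talagrand's transportation inequality [28] states that any law $\nu'$ can be coupled to $\gamma'=\mathcal N(0,I_n/n)$ with mean squared distance at most $\frac2nD(\nu'\|\gamma')$.

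Apply it to the conditional law of each $u_\ell$ given $y$. We obtain vectors $\tilde u_\ell$, each with law $\gamma'$ given $y$, such that by (12)

$$\mathbb E\|u_\ell-\tilde u_\ell\|^2\le64\,\eta^6s^2.$$

The $\tilde u_\ell$ need not be independent of one another.

Put $\tilde U=\tilde u_1\otimes\dots\otimes\tilde u_L$, viewed as a vector, and $\Sigma_y=\mathbb E[\tilde U\tilde U^T\mid y]$. Let primes denote an independent copy given $y$. Hölder's inequality gives

$$\|\Sigma_y\|_F^2=\mathbb E\Big[\prod_\ell\langle\tilde u_\ell,\tilde u_\ell'\rangle^2\,\Big|\,y\Big]\le\prod_\ell\Big(\mathbb E\big[\langle\tilde u_\ell,\tilde u'_\ell\rangle^{2L}\mid y\big]\Big)^{1/L}\le C_Ln^{-L}.$$

The projection $P$ is a function of $y$, and $\|P\|_F=\sqrt m$. Therefore

$$\mathbb E\|P\tilde U\|^2\le\sqrt{C_Lm/n^L}.$$

With probability $1-o(1)$, all the $u_\ell$ and $\tilde u_\ell$ have norm at most $2$. On that event,

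$$\|U-\tilde U\|\le2^{L-1}\sum_\ell\|u_\ell-\tilde u_\ell\|.$$

Finally, $\|PU\|^2>s$ forces $\|P\tilde U\|^2>s/4$ or $\|U-\tilde U\|^2>s/4$. Markov's inequality applied to these two events proves the lemma. ∎
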